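\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\title{\textsf{On the semigroup generated by the Nelson Hamiltonian with an infinite wave function renormalization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\dG}{d\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\Hr}{H_{\mathrm{ren}}}

\numberwithin{equation}{section}
\newtheorem{define}{Definition}[section]
\newtheorem{Thm}[define]{Theorem}
\newtheorem{Prop}[define]{Proposition}
\newtheorem{lemm}[define]{Lemma}
\newtheorem{rem}[define]{Remark}
\newtheorem{coro}[define]{Corollary}

\begin{document}
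\maketitle

\begin{abstract}
Miyao proved that the three-dimensional Nelson Hamiltonian at a fixed total momentum, renormalized within the Fock space, generates a positivity improving semigroup. We extend this theorem to every dimension and to every even, strictly positive boson dispersion and form factor, for non-relativistic and relativistic particles. No ultraviolet or infrared condition is imposed, and the existence of a limit is not assumed. We show that the cutoffs can always be removed if the wave function is renormalized together with the energy. The resulting semigroup improves positivity at every total momentum, even when the wave function renormalization is infinite. Its ground states are simple.
\begin{flushleft}
{\bf Mathematics Subject Classification (2020).} 47D08, 81T16, 81T10, 82B20

{\bf Keywords.} Nelson model; Wave function renormalization; Correlation inequalities; Zero--one law; Positivity improving semigroups.
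\end{flushleft}
\end{abstract}

\section{Introduction}

Nelson \cite{Nelson} removed the ultraviolet cutoff from a model of particles linearly coupled to a Bose field by subtracting a divergent constant. Fr\"ohlich \cite{F1,F2} found that, at a fixed total momentum, this model can be studied by Perron--Frobenius theory in the Fock representation. Miyao \cite{Miyao1} proved that the semigroup remains positivity improving after Nelson's renormalization. For more singular interactions a constant is not enough. The overlap of the dressed particle with the bare one tends to zero, and the Hilbert space itself has to be renormalized \cite{FHV,Gross73}. We prove that positivity improvement survives this renormalization as well, however singular the interaction is.
\medskip

Let $d\in\N$. Let $\Fock$ be the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$. The Fr\"ohlich cone $\Fock_+$ consists of the vectors whose momentum space wave functions are all nonnegative. Put $\Pf=\dG(k)$ and $\phi(u)=a(u)+a(u)^*$. The Hamiltonian with form factor $u$ at total momentum $P\in\R^d$ is
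\begin{align}
H_u(P)=\Psi(P-\Pf)+\dG(\omega)-\phi(u).
\end{align}
It is self-adjoint and semibounded if $u,\,u/\sqrt\omega\in L^2$. We write $E(u)=\inf\mathrm{spec}\,H_u(0)$. We want to let $u$ tend to a singular form factor $v$, and we assume only the following.
\begin{itemize}
\item[{\bf (A.1)}] $\Psi(p)=\frac12p\cdot\Sigma p+\int(1-\cos p\cdot y)\,\nu(dy)$, where $\Sigma$ is a positive semidefinite matrix and $\nu$ is a positive measure with $\int\min(1,y^2)\,\nu(dy)<\infty$.
\item[{\bf (A.2)}] $\omega$ and $v$ are even Borel functions from $\R^d$ to $(0,\infty)$.
\end{itemize}
Both $p^2/2$ and $\sqrt{p^2+M^2}-M$ with $M\ge0$ satisfy (A.1). Together with $\omega=\sqrt{k^2+m^2}$ and $v=g\omega^{-1/2}$, where $m\ge 0$ and $g>0$, they give the non-relativistic and the relativistic Nelson model. (Values at $k=0$ play no role.)
\medskip

One may wish to keep some infrared modes in the Fock representation. To allow for this, we fix a bounded Borel set $D=-D$ with $\int_Dv^2(1+\omega^{-1})\,dk<\infty$, and put $c_D=\int_Dv^2/\omega\,dk$. The choice $D=\emptyset$ is always possible, and it is the main case. The symmetric sets
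\begin{align}
S_R=D\cup\{k\,|\,|k|\le R,\ v(k)\le R,\ R^{-1}\le\omega(k)\le R\},\qquad R\in\N,
\end{align}
increase to $\R^d$. A bounded operator is called {\it local} if, for some $R$, it acts only on the first factor of $\Fock=\Fock(S_R)\otimes\Fock(S_R^c)$. Here $\Fock(S)$ is the Fock space over $L^2(S)$.

A {\it cutoff sequence} is a sequence of even Borel functions $v_n$ such that
\begin{align}
0\le v_n\le v,\qquad v_n\to v\ \mbox{a.e.},\qquad u_n,\ u_n/\omega\in L^2,\quad\mbox{where }u_n=1_{D^c}v_n.
\end{align}
An example is $v_n=1_{S_n}v$. Let $\psi_n\in\Fock_+$ be the normalized projection of $\Omega$ onto the ground state space of $H_{u_n}(0)$; see Lemma \ref{GS}. We set
\begin{align}
h_n(P)=H_{v_n}(P)-E(u_n)+c_D,
\end{align}
which is a nonnegative operator. A {\it word} is a sequence of operators
\begin{align}
A_n=B_re^{-\beta_rh_n(P_r)}B_{r-1}\cdots B_1e^{-\beta_1h_n(P_1)}B_0,\label{Word}
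\end{align}
where $r\ge0$, $\beta_j>0$, $P_j\in\R^d$ and the local operators $B_j$ do not depend on $n$.

Bounded sequences in $\Fock$, taken modulo null sequences, form a Banach space with the norm $\limsup_n\|x_n\|$. We write $x=[x_n]$ for its elements. The {\it renormalized space} $\h$ is the closed linear span of all $[A_n\psi_n]$, where $A_n$ is a word. Thus $\h$ is the space reconstructed from the Euclidean correlation functions.

\begin{Thm}[Removal of the cutoffs]\label{Exist}
Assume {\rm (A.1)} and {\rm (A.2)}.
\begin{itemize}
\item[(i)] For every word, $\lim_n\la\psi_n|A_n\psi_n\ra$ exists and is independent of the cutoff sequence. Hence $\h$ is a Hilbert space with $\la x|y\ra=\lim_n\la x_n|y_n\ra$.
\item[(ii)] For every $P\in\R^d$ there is a self-adjoint operator $\Hr(P)\ge0$ in $\h$ such that $e^{-\beta\Hr(P)}[x_n]=[e^{-\beta h_n(P)}x_n]$ for all $\beta\ge0$ and $[x_n]\in\h$.
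\item[(iii)] The wave function renormalization constant $Z=\lim_n\la\Omega|\psi_n\ra^2$ exists. If $Z>0$, then $\h$ consists of the norm convergent sequences, so that $\h=\Fock$ and $h_n(P)\to\Hr(P)$ in the strong resolvent sense. If $Z=0$, then $x_n\to0$ weakly in $\Fock$ for every $[x_n]\in\h$. The second case occurs whenever $1_{D^c}v/(\omega+\Psi)\notin L^2$.
\end{itemize}
\end{Thm}

The order structure of $\Fock$ passes to $\h$ as follows. Moduli and positive parts are taken pointwise in the momentum representation.

\begin{define}{\rm
\begin{itemize}
\item A vector $x\in\h$ is {\it positive} if $x=[x_n]$ with $x_n\in\Fock_+$. We always use such representatives for positive vectors. These vectors form a closed convex cone $\Cone$.
\item A vector $x\in\Cone$ is {\it strictly positive} if
\begin{align}
\lim_{M\to\infty}\limsup_{n\to\infty}\big\|(|y_n|-Mx_n)_+\big\|=0\quad\mbox{for every }y\in\h.\label{Strict}
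\end{align}
\item A bounded operator on $\h$ is {\it positivity improving} if it maps every element of $\Cone\setminus\{0\}$ to a strictly positive vector. $\diamondsuit$
\end{itemize}}
\end{define}

If $Z>0$, then $\Cone=\Fock_+$ and (\ref{Strict}) says that $x>0$ almost everywhere, so these are the notions of \cite{Miyao1}. In all cases $\Cone$ spans a dense subspace of $\h$ (Proposition \ref{Local}). Taking $y=z$ in (\ref{Strict}), one sees that a strictly positive $x$ satisfies $\la z|x\ra>0$ for every $z\in\Cone\setminus\{0\}$.

We can now state the main result.

\begin{Thm}\label{Main}
Assume {\rm (A.1)} and {\rm (A.2)}. Then, for every $P\in\R^d$ and every $\beta>0$, the operator $e^{-\beta\Hr(P)}$ on $\h$ is positivity improving.
\end{Thm}

\begin{coro}\label{Simple}
If $\Hr(P)$ has a ground state, then it is unique up to a scalar factor and can be chosen strictly positive. If $D=\emptyset$, then $[\psi_n]$ is the unique ground state of $\Hr(0)$.
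\end{coro}

\begin{rem}{\rm
\begin{itemize}
\item[(i)] For the massive non-relativistic Nelson model in $d=3$ we have $Z>0$, and $\Hr(P)$ is Nelson's operator up to a constant. So Theorem \ref{Main} contains the theorem of \cite{Miyao1}. It also contains the massless case \cite{Lampart,Miyao2}, with $D$ the unit ball, and the massive relativistic case in $d=2$ \cite{HH}. See Proposition \ref{Known}.
\item[(ii)] We have $Z=0$ for the non-relativistic Nelson model in $d\ge5$, for the relativistic one in $d\ge3$, and for the massless ones in $d\le3$ with $D=\emptyset$. Proposition \ref{New} exhibits models, singular in the ultraviolet or in the infrared, which admit no energy renormalization in $\Fock$ and for which $\Hr(P)$ really depends on $P$.
\item[(iii)] Regard $\psi_n^2$ as the law of a random finite set of boson momenta. By Theorem \ref{Exist} (i), its restriction to each $S_R$ converges setwise. By the theorems of Nikodym and Kolmogorov, the limits define a point process $\mu$. The map $F\mapsto[F\psi_n]$ on bounded local functions extends to an isometry $\iota:L^2(\mu)\to\h$ with $\iota L^2(\mu)_+\subseteq\Cone$. Hence $\iota^*e^{-\beta\Hr(P)}\iota$ improves positivity, in the classical sense, with respect to the self-dual cone $L^2(\mu)_+$.
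\item[(iv)] The condition $v_n\le v$ cannot be dropped. Without it, Theorem \ref{Main} may fail although $v_n\to v$ pointwise and in $L^2$ (Proposition \ref{Counter}).
\item[(v)] For $Z=0$ we do not know whether $\Cone$ itself is self-dual, and the proofs do not use this. Nor do we claim that the particle stays mobile in every limit: in the relativistic model in $d=3$, the mass shell becomes essentially flat at small coupling \cite{DP}. $\diamondsuit$
\end{itemize}}
\end{rem}

Let us compare the theorem with earlier work. Positivity improvement for regular form factors goes back to Fr\"ohlich \cite{F1}. The renormalized Nelson model was treated by Miyao \cite{Miyao1,Miyao2} with operator inequalities, by Lampart \cite{Lampart} with interior boundary conditions, and by Hinrichs and Hiroshima \cite{HH} with Feynman--Kac formulas. These results concern Hamiltonians that are obtained in $\Fock$ by an energy renormalization. Outside $\Fock$, Gross \cite{Gross73} constructed a physical Hilbert space and a Hamiltonian for the relativistic model in $d\ge3$. Falconi, Hinrichs and Valent\'in Mart\'in \cite{FHV} recently carried out wave function renormalizations for the van Hove and spin-boson models, and for the infrared problem of the three-dimensional Nelson model. Their construction uses explicit dressing maps. Ours uses the cutoff ground states instead, and we do not try to identify the resulting spaces.

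A new difficulty appears when $Z=0$. In $\Fock$, any two configurations are joined by finitely many emissions and absorptions. Once the number of bosons diverges this is no longer so. There may then be events that are decided by the bosons outside $S_R$, for every $R$, and that the dynamics cannot change. The example in Remark 1.5 (iv) is of this kind. We therefore need a zero--one law.
\medskip

The proof has three steps. First, we expand the semigroup into a gas of boson lines and prove a correlation inequality for this gas by Ginibre's method of duplicate variables \cite{Ginibre}. It makes the basic correlation functions monotone in the cutoff, which gives Theorem \ref{Exist}. Second, the same inequality bounds the influence of the bosons outside $S_R$ by the increment of a bounded monotone sequence. This is the zero--one law (Theorem \ref{Key}). Third, we split the modes into inner and outer ones as in \cite{Miyao1}, and show that two positive vectors which the semigroup does not connect are separated by an event of the outer bosons. The zero--one law excludes such a separation.

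The idea of deducing mixing from monotonicity in the couplings is known for the Ising model; see \cite[Appendix A]{ADS}. For monotonicity properties of the polaron path measure, obtained from other correlation inequalities, see \cite{BMSV}.
\medskip

Section \ref{SecCor} contains the correlation inequalities. Section \ref{SecFock} collects properties of the cutoff operators that are uniform in the cutoff. The results above are proved in Section \ref{SecPf}, and Appendix \ref{App} treats the examples.

\section{Correlation inequalities}\label{SecCor}

\subsection{The gas of lines}

By a step function we mean a compactly supported function $p:\R\to\R^d$ with finitely many steps. We set
\begin{align}
w(p)=\exp\Big(-\int_\R\Psi(p(t))\,dt\Big).
\end{align}
By (A.1) there is a two-sided L\'evy process $X$ with $w(p)=\Ex[e^{iX(p)}]$, where $X(p)=\int p\cdot dX$.

A {\it line} is a triple $\ell=(k,s,t)$ with $k\in\R^d$ and $s<t$. It represents a boson of momentum $k$ that is emitted at time $s$ and absorbed at time $t$. Put $q_\ell=k1_{[s,t)}$, and $q_\eta=\sum_{\ell\in\eta}q_\ell$ for a finite family $\eta$ of lines. For a finite complex measure $J$ on the set of lines, let $\pi_J=\sum_{j\ge0}J^{\otimes j}/j!$, regarded as a measure on unordered finite families. Its total variation is at most $e^{\|J\|}$, and $\pi_{J+J'}$ is the image of $\pi_J\otimes\pi_{J'}$ under the union of families.

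We call $J$ {\it ferromagnetic} if it is finite, positive and invariant under $k\mapsto-k$. For such $J$ we define
\begin{align}
\Xi_J(p)=\int w(p+q_\eta)\,\pi_J(d\eta),\qquad G_J(p)=\frac{\Xi_J(p)}{\Xi_J(0)}.
\end{align}
Summing the exponential series gives
\begin{align}
\Xi_J(p)=\Ex\Big[e^{iX(p)}\exp\int\cos X(q_\ell)\,J(d\ell)\Big].\label{Path}
\end{align}
Therefore $G_J$ is even and $0<G_J\le1$.

\subsection{Monotonicity and mixing}

\begin{Prop}\label{Par}
If $J$ is ferromagnetic, then for all step functions $p$ and $q$,
\begin{align}
G_J(q+p)\,G_J(q-p)\ge G_J(q)^2\,G_J(p)^2.
\end{align}
\end{Prop}
{\it Proof.} For $a\in\R^d$ put $c_a(y)=1-\cos(a\cdot y/2)\ge0$. The addition formula for the cosine gives
\begin{align}
\Psi\Big(\frac{a+b}2\Big)+\Psi\Big(\frac{a-b}2\Big)=2\Psi\Big(\frac a2\Big)+2\Psi\Big(\frac b2\Big)-2\int c_ac_b\,d\nu.\label{PsiId}
\end{align}
Hence the kernel
\begin{align*}
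M_0(\alpha,\alpha')&=w\Big(\frac{\alpha+\alpha'}2\Big)w\Big(\frac{\alpha-\alpha'}2\Big)\\
&=w(\alpha/2)^2\,w(\alpha'/2)^2\exp\Big(2\iint c_{\alpha(t)}c_{\alpha'(t)}\,d\nu\,dt\Big)
\end{align*}
on step functions is positive semidefinite, by Schur's product theorem. Define $M_J$ in the same way with $\Xi_J$ in place of $w$. Then
\begin{align*}
M_J(\alpha,\alpha')=\sum_{j\ge0}\frac1{2^jj!}\int\sum_{\sigma,\sigma'\in\{\pm1\}^j}M_0\Big(\alpha+\sum_i\sigma_iq_{\ell_i},\ \alpha'+\sum_i\sigma'_iq_{\ell_i}\Big)\,J^{\otimes j}(d\ell).
\end{align*}
Indeed, $\sigma_iq_{\ell_i}$ is added to the argument of the first factor $w$ if $\sigma_i=\sigma'_i$, and to that of the second factor otherwise. The sign $\sigma_i$ is absorbed by the symmetry of $J$. So $M_J$ is positive semidefinite too. The claim is the inequality $M_J(\alpha,\alpha')^2\le M_J(\alpha,\alpha)M_J(\alpha',\alpha')$ for $\alpha=q+p$ and $\alpha'=q-p$. $\Box$

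\begin{Prop}\label{Mix}
Let $J_0$ and $J_1$ be ferromagnetic, and let $J=J_0+J_1$. Then $w\le G_{J_0}\le G_J$, and for every step function $p$,
\begin{align}
\frac1{\Xi_J(0)}\int\big|\Xi_{J_0}(p+q_\eta)-G_J(p)\,\Xi_{J_0}(q_\eta)\big|\,\pi_{J_1}(d\eta)\le5\big(G_J(p)-G_{J_0}(p)\big)^{1/2}.\label{MixInq}
\end{align}
\end{Prop}
{\it Proof.} Let $\mathsf E$ be the expectation for the probability measure $\Xi_J(0)^{-1}\Xi_{J_0}(q_\eta)\pi_{J_1}(d\eta)$. Put $r_\pm=\Xi_{J_0}(q_\eta\pm p)/\Xi_{J_0}(q_\eta)$. Then $\mathsf E[r_\pm]=G_J(p)$, and Proposition \ref{Par} gives $\sqrt{r_+r_-}\ge G_{J_0}(p)$ for every $\eta$. With $\delta=G_J(p)-G_{J_0}(p)$ we obtain
\begin{align*}
0\le\mathsf E\big[(\sqrt{r_+}-\sqrt{r_-})^2\big]\le2\delta.
\end{align*}
This proves $G_{J_0}\le G_J$. The bound $w\le G_{J_0}$ is a special case, since $w=G_0$.

By the Schwarz inequality, $\mathsf E|r_+-\sqrt{r_+r_-}|\le\sqrt{2\delta}$. Moreover $G_J(p)-r_+\le\delta+\sqrt{r_+r_-}-r_+$. The left side of (\ref{MixInq}) equals
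\begin{align*}
\mathsf E|r_+-G_J(p)|=2\,\mathsf E\big[(G_J(p)-r_+)_+\big]\le2\delta+2\sqrt{2\delta}\le5\sqrt\delta.\quad\Box
\end{align*}

For an even function $u\ge0$ and an interval $I$, let
\begin{align}
J_{u,I}(d\ell)=u(k)^2e^{-\omega(k)(t-s)}1_I(s)1_I(t)\,dk\,ds\,dt.
\end{align}
This measure is ferromagnetic if $u\in L^2$ and $I$ is bounded. In general we let $G_{u,I}$ be the supremum of $G_{J_{u',I'}}$ over all even $u'\in L^2$ with $0\le u'\le u$ and all bounded intervals $I'\subseteq I$. We write $G_u=G_{u,\R}$. Thus $w\le G_{u,I}\le1$, and $G_{u,I}$ increases with $u$ and $I$.

\begin{lemm}\label{GConv}
If the $u_n$ are even, $0\le u_n\le u$ and $u_n\to u$ a.e., then $G_{u_n,I}\to G_{u,I}$ pointwise.
\end{lemm}
{\it Proof.} For $u'$ and $I'$ as above we have $G_{u,I}\ge G_{u_n,I}\ge G_{J_{\min(u_n,u'),I'}}$. The last function tends to $G_{J_{u',I'}}$ by dominated convergence. $\Box$

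\section{Operators on the Fock space}\label{SecFock}

\subsection{Notation}

Let $\mathcal K_S$ be the set of finite subsets of $S\subseteq\R^d$. We give it the measure $dK$ which is $dk_1\cdots dk_j/j!$ on sets of $j$ points. Then $\Fock(S)=L^2(\mathcal K_S,dK)$, the Fr\"ohlich cone is the cone of nonnegative functions, and
\begin{align}
(a(k)\vphi)(K)=\vphi(K\cup\{k\}),\qquad(a(f)^*\vphi)(K)=\sum_{k\in K}f(k)\vphi(K\setminus\{k\}).\label{CA}
\end{align}
For $\vphi\in\Fock$ and $K\in\mathcal K_S$, let $\vphi_K=\vphi(K\cup\cdot)\in\Fock(S^c)$. The Weyl operators are
\begin{align*}
W(f)=e^{a(f)^*-a(f)}=e^{-\|f\|^2/2}e^{a(f)^*}e^{-a(f)}.
\end{align*}
We recall the standard bound
\begin{align}
\pm\phi(f)\le\dG(\omega)+\|f/\sqrt\omega\|^2.\label{VH}
\end{align}
The projection onto the states with no boson outside $S_R$ is denoted by $Q_R$.

\subsection{Expansion into histories}\label{Hist}

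Let $u\ge0$ be even with $u,\,u/\sqrt\omega\in L^2$, and let $p$ be a step function that vanishes outside $[0,\beta)$. Let $U[p]$ be the time ordered product of the operators $e^{-|I_j|H_u(p_j)}$, where the intervals $I_j$ partition $[0,\beta)$ and $p=p_j$ on $I_j$.

We expand each factor into its Dyson series in $\phi(u)$; compare \cite{DS}. The series converges in norm, because $\|\phi(u)e^{-sH_0(P)}\|\le C(1+s^{-1/2})$. The operator $H_0(P)$ is a multiplication operator. Inserting (\ref{CA}), we therefore obtain $\la z|U[p]x\ra$, for $x,z\in\Fock_+$, as an integral over {\it histories}. In a history, an initial configuration $K$ is turned into a final configuration $K'$ by finitely many emissions and absorptions. Momenta and times are integrated with Lebesgue measure, and the bosons are unlabeled. The weight of a history is the product of
\begin{itemize}
\item $x(K)z(K')$;
\item $u(k)$ for each emission and each absorption of a boson $k$;
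\item $e^{-\omega(k)r}$ for each boson $k$ that is present for a time $r$;
\item $w(q-p)$, where $q(t)$ is the total momentum of the bosons present at time $t\in[0,\beta)$, and $q=0$ at other times.
\end{itemize}
All weights are nonnegative, so $U[p]$ preserves $\Fock_+$. If $x=z=\Omega$, a history is a family of lines. In particular,
\begin{align}
\zeta_u(\beta):=\la\Omega|e^{-\beta H_u(0)}\Omega\ra=\Xi_{J_{u,[0,\beta]}}(0).
\end{align}

In a vacuum expectation we may also insert finitely many Weyl operators and bounded multiplication operators. An operator $W(f)$ at time $t$ gives a factor $e^{-\|f\|^2/2}$. It allows absorptions at time $t$ with weight $-\overline{f(k)}$, followed by emissions at time $t$ with weight $f(k)$. A multiplication operator is evaluated at the configuration present at its time. The multiple series converges absolutely, since the terms with $j$ creation and annihilation operators contribute at most $C^j/\sqrt{j!}$.

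\begin{lemm}\label{CS}
For $x,z\in\Fock_+$ we have $\la z|U[p]x\ra\la z|U[-p]x\ra\ge w(p)^2\la z|U[0]x\ra^2$.
\end{lemm}
{\it Proof.} Only the factor $w(q-p)$ of the weight depends on $p$. By Proposition \ref{Par} with $J=0$, we have $\sqrt{w(q-p)w(q+p)}\ge w(p)w(q)$. Integrate this over the histories and use the Schwarz inequality. $\Box$
\medskip

A boson in the final configuration was either present from the start or emitted at some time. This gives the pull-through formula (cf. \cite{F1})
\begin{align}
a(k)e^{-\beta H_u(P)}\vphi={}&e^{-\beta\omega(k)}e^{-\beta H_u(P-k)}a(k)\vphi\nonumber\\
&+u(k)\int_0^\beta e^{-s\omega(k)}e^{-sH_u(P-k)}e^{-(\beta-s)H_u(P)}\vphi\,ds.\label{Pull}
\end{align}
It holds for a.e. $k\in S$ whenever $\int_S\|a(k)\vphi\|^2dk<\infty$.

\subsection{Ground states with cutoffs}

The first two assertions below are standard; compare \cite{Gross72,Spohn}. We give a proof because $\omega$ and $u$ are only measurable.

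\begin{lemm}\label{GS}
Let $u\ge0$ be even with $u,\,u/\omega\in L^2$. Then $H_u(P)\ge E(u)$ for all $P$. The projection of $\Omega$ onto $\ker(H_u(0)-E(u))$ is nonzero. Its normalization $\psi_u$ is a positive multiple of
\begin{align}
\theta_u(K)=\int_{[0,\infty)^K}G_{u,(-\infty,0]}\Big(\sum_{k\in K}k1_{[-s_k,0)}\Big)\prod_{k\in K}u(k)e^{-\omega(k)s_k}ds_k\le\prod_{k\in K}\frac{u(k)}{\omega(k)},\label{Theta}
\end{align}
and it satisfies
\begin{align}
a(k)\psi_u=u(k)\int_0^\infty e^{-s\omega(k)}e^{-s(H_u(-k)-E(u))}\psi_u\,ds.\label{PullGS}
\end{align}
\end{lemm}
{\it Proof.} Let $E$ be the bottom of the support of the spectral measure of $H_u(0)$ in the state $\Omega$, and let $b=\|u/\omega\|^2$. The lines in $[0,2t]$ that cross the time $t$ have mass at most $b$. Since $G_J\le1$, we get $\zeta_u(2t)\le e^b\zeta_u(t)^2$. Iterating,
\begin{align*}
b+\log\zeta_u(t)\ge2^{-j}\big(b+\log\zeta_u(2^jt)\big)\longrightarrow-tE\qquad(j\to\infty).
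\end{align*}
Letting $t\to\infty$, we see that the spectral measure has an atom of size at least $e^{-b}$ at $E$.

Suppose that $|x(K)|\le C\prod_{k\in K}f(k)$ with $0\le f\in L^2$. The history expansion and $G_J\le1$ give
\begin{align*}
\la x|e^{-tH_u(P)}x\ra\le C^2e^{\|f\|^2+2\la f|u/\omega\ra}\zeta_u(t)\le C'e^{-tE}.
\end{align*}
Such $x$ are dense. Hence $H_u(P)\ge E$ for all $P$, and $E=E(u)$.

It follows that $e^{-TH_u(0)}\Omega/\zeta_u(T)$ converges to a positive multiple of $\psi_u$ as $T\to\infty$. Its history expansion increases to $\theta_u$. Finally, (\ref{PullGS}) follows from (\ref{Pull}) with $\vphi=\Omega$ and $\beta\to\infty$. $\Box$

\subsection{Splitting of the modes}

We split the modes into $D$ and $D^c$, apply Lemma \ref{GS} on $D^c$, and apply (\ref{VH}) on $D$. This shows that $h_n(P)\ge0$. Since $\psi_n=\psi_{u_n}$ has no boson in $D$, we also have $\la\psi_n|h_n(0)\psi_n\ra=c_D$.

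Now let $S=S_R$. Let $h_n^>(P)$ be the operator in $\Fock(S^c)$ given by the same formula as $h_n(P)$, with the same additive constant. It is the compression of $h_n(P)$ to $\Omega\otimes\Fock(S^c)$, so $h_n^>(P)\ge0$. We have
\begin{align}
h_n(P)=\int^\oplus_{\mathcal K_S}h_n^>\Big(P-\sum_{k\in K}k\Big)\,dK+\dG(1_S\omega)-\phi(1_Sv_n).\label{Dec}
\end{align}
Note that $S$ is bounded and that $1_Sv,\,1_Sv/\sqrt\omega\in L^2$.

\begin{lemm}\label{PDep}
Let $h(P)$ be any of the families $h_n(P)$, $h_n^>(P)$ and $H_{u_n}(P)-E(u_n)$.
\begin{itemize}
\item[(i)] $h(P)\le2h(P')+4\Psi(P'-P)$ in the sense of forms.
\item[(ii)] For each $s>0$, the map $P\mapsto e^{-sh(P)}$ is uniformly norm continuous, uniformly in $n$.
\end{itemize}
\end{lemm}
{\it Proof.} Put $Q=P'-P$. By (\ref{PsiId}), $\Psi(p+Q)+\Psi(p-Q)\le2\Psi(p)+2\Psi(Q)$. So the form domain does not depend on $P$. For a unit vector $\vphi$ in it, the sequence $\la\vphi|h(P+jQ)\vphi\ra-j^2\Psi(Q)$ is concave in $j\in\mathbb Z$. We compare its values at $0$, $1$ and $j$, and use $h(P+jQ)\ge0$. This gives
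\begin{align*}
h(P')\ge(1-j^{-1})h(P)-j\Psi(Q),\qquad j\ge2.
\end{align*}
The case $j=2$ is (i). If $\Psi(Q)\le j^{-2}$, then $h(P')+1\ge(1-j^{-1})(h(P)+1)$, and the same holds with $P$ and $P'$ exchanged. Hence $\|(h(P')+1)^{-1}-(h(P)+1)^{-1}\|\le j^{-1}$. Now (ii) follows by approximating $e^{-s\lambda}$ uniformly on $[0,\infty)$ by polynomials in $(\lambda+1)^{-1}$. $\Box$

\subsection{Local properties of the renormalized space}

We need two properties of bounded sequences. Each of them defines a closed linear subspace for the seminorm $\limsup_n\|y_n\|$.

A bounded sequence $(y_n)$ in a tensor product is {\it tight} if it lies in the closed span of the sequences $(e\otimes\chi_n)$, with $e$ fixed and $(\chi_n)$ bounded. In that case
\begin{align}
\lim_j\limsup_n\|((B_j-B)\otimes1)y_n\|=0\quad\mbox{whenever $B_j\to B$ strongly.}\label{Tight}
\end{align}
Conversely, (\ref{Tight}) for one sequence of finite rank projections $B_j\to1$ implies tightness.

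A bounded sequence $(y_n)$ in $\Fock$ is {\it tame} if
\begin{align}
\lim_{t\downarrow0}\limsup_n\la y_n|(1-e^{-th_n(0)})y_n\ra=0.\label{Tame}
\end{align}
By the spectral theorem, this holds if and only if $(y_n)$ is a limit of sequences of bounded energy. By Lemma \ref{PDep} (i), we may replace $h_n(0)$ by any $h_n(P)$. Tame sequences in $\Fock(S_R^c)$ are defined with $h_n^>(0)$. Since the semigroups preserve positivity, (\ref{Tame}) shows that $(|y_n|)$ is tame whenever $(y_n)$ is.

We call $e\in\Fock(S_R)$ {\it elementary} if it is a bounded function and $\sum_{k\in K}(1+\omega(k))$ is bounded on its support. There is an orthonormal basis $(e_i)$ of elementary vectors. For elementary $e$, consider the maps
\begin{align}
\chi\mapsto e\otimes\chi\qquad\mbox{and}\qquad\vphi\mapsto\int_{\mathcal K_{S_R}}\overline{e(K)}\,\vphi_K\,dK.\label{Maps}
\end{align}
By (\ref{VH}), (\ref{Dec}) and Lemma \ref{PDep} (i), they are bounded between the form domains of $h_n^>(0)$ and $h_n(0)$, uniformly in $n$. So they preserve tameness.

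A {\it Weyl word} is a word in which $B_j=W(f_j)$, with all $f_j$ in some $L^2(S_R)$.

\begin{Prop}\label{Local}
\begin{itemize}
\item[(i)] If $[y_n]\in\h$, then $(y_n)$ is tame, and it is tight in $\Fock(S_R)\otimes\Fock(S_R^c)$ for every $R$.
\item[(ii)] The vectors $[A_n\psi_n]$, with $A_n$ a Weyl word, are total in $\h$.
\item[(iii)] $\Cone$ is total in $\h$.
\end{itemize}
\end{Prop}
{\it Proof.} We first consider $y_n=A_n\psi_n$ for a Weyl word.

{\it Step 1: tightness.} Let $S=S_R$, and let $\mathsf a\vphi\in L^2(S)\otimes\Fock$ denote the function $k\mapsto a(k)\vphi$. We claim that $(\mathsf ay_n)$ is bounded and tight.

Fix $s>0$ and $P$, and consider the operator on $L^2(S)\otimes\Fock$ that acts as $e^{-sh_n(P-k)}$ in the fiber $k$. By Lemma \ref{PDep} (ii) it is a norm limit, uniformly in $n$, of finite sums $\sum_i1_{T_i}\otimes e^{-sh_n(P-k_i)}$. So it preserves tightness. The same is true with $H_{u_n}(\cdot)-E(u_n)$ in place of $h_n(\cdot)$. Also, $v_ne^{-s\omega}$ and $u_ne^{-s\omega}$ converge in $L^2(S)$.

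For each $s$, the integrand in (\ref{PullGS}) with $u=u_n$ is therefore tight. So is the integrand in (\ref{Pull}), written for $h_n(P)$ and applied to any bounded sequence. Their norms are at most $\|1_Sv\|e^{-s/R}$ and a constant, respectively; here we use that $u_n=0$ on $D$. By (\ref{Tight}), Fatou's lemma and dominated convergence, both integrals are tight. Together with $a(k)W(f)=W(f)(a(k)+f(k))$, this proves the claim by induction on the length of the word.

Let $\rho_j\uparrow1$ be finite rank projections on $L^2(S)$, and let $N$ be the number operator of $\Fock(S)$. The finite rank projections $\Pi_j=\Gamma(\rho_j)1_{\{N\le j\}}$ satisfy $1-\Pi_j\le\dG(1-\rho_j)+N/j$. Hence
\begin{align*}
\|((1-\Pi_j)\otimes1)y_n\|^2\le\|((1-\rho_j)\otimes1)\mathsf ay_n\|^2+j^{-1}\|\mathsf ay_n\|^2,
\end{align*}
and $(y_n)$ is tight.

{\it Step 2: tameness.} The sequence $(\psi_n)$ has bounded energy. So has $(e^{-\beta h_n(P)}\vphi_n)$ for every bounded sequence $(\vphi_n)$ and $\beta>0$. Suppose that $(\vphi_n)$ is tight and tame, and that $B$ acts on $\Fock(S_R)$. Then $(\vphi_n)$ is a limit of finite sums $\sum_ie_i\otimes\vphi_n^i$, and the $(\vphi_n^i)$ are tame by (\ref{Maps}). Approximating each $Be_i$ by elementary vectors and using (\ref{Maps}) again, we find that $(B\vphi_n)$ is tame. Thus $(y_n)$ is tame.

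{\it Step 3.} Let $\h_0$ be the closed span of the vectors in (ii). Its elements have the properties in (i), and it is invariant under the semigroups and under local Weyl operators. The Weyl operators act irreducibly on $\Fock(S_R)$. By Kaplansky's density theorem, every bounded operator on $\Fock(S_R)$ is thus the strong limit of a sequence of their linear combinations. By (\ref{Tight}), $\h_0$ is invariant under all local operators. Hence $\h_0=\h$, which proves (i) and (ii).

The closed span of $\Cone$ contains $[\psi_n]$ and is invariant under the semigroups. It is also invariant under $|e\ra\la e'|\otimes1$ for nonnegative $e,e'\in\Fock(S_R)$, hence for all $e,e'$. By (\ref{Tight}) it is invariant under all local operators, and (iii) follows. $\Box$

\section{Proofs of Theorems \ref{Exist} and \ref{Main}}\label{SecPf}

In this section $u=1_{D^c}v$.

\subsection{The correlation functions converge}

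Consider a Weyl word (\ref{Word}) with $f_j\in L^2(S_{R_0})$. Put $t_j=\beta_1+\cdots+\beta_j$, $t_0=0$, $\tau=t_r$ and $p_0=-\sum_jP_j1_{[t_{j-1},t_j)}$. Let $R\ge R_0$, and let $\mathscr M_R$ be the set of measurable functions $F$ on $\mathcal K_{S_R^c}$ with $|F|\le1$. They act by multiplication on $\Fock(S_R^c)$ and commute with the $W(f_j)$. Fix $i$, and let $A_n^F$ be $A_n$ with $W(f_i)$ replaced by $FW(f_i)$.

We expand $\la e^{-TH_{u_n}(0)}\Omega|A_n^Fe^{-TH_{u_n}(0)}\Omega\ra$ into histories on $I_T=[-T,\tau+T]$. By Section \ref{Hist}, the lines have the measure $e^{-\omega(k)(t-s)}\lambda_+(k,ds)\lambda_-(k,dt)\,dk$, where
\begin{align*}
\lambda_+(k,ds)=\big\{u_n(k)1_{I_T}(s)+1_D(k)v_n(k)1_{[0,\tau]}(s)\big\}\,ds+\sum_jf_j(k)\delta_{t_j}(ds),
\end{align*}
and $\lambda_-$ is the same with $-\overline{f_j}$ in place of $f_j$. We write this measure as $J+\kappa_{n,T}$ with $J=J_{u_n,I_T}$.

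The complex measure $\kappa_{n,T}$ is carried by the lines with $k\in D$ and by the lines attached to a Weyl operator. All of these have $k\in S_{R_0}$. It is dominated by a positive measure that does not depend on $n$ and $T$. With $f=\sum_j|f_j|$, the mass of this measure is at most
\begin{align*}
\tau^2\|1_Dv\|^2+2\int fv\,(\tau1_D+\omega^{-1}1_{D^c})\,dk+\|f\|^2<\infty.
\end{align*}
By dominated convergence, the limits $\kappa_n=\lim_T\kappa_{n,T}$ and $\kappa=\lim_n\kappa_n$ exist in total variation. The associated measures $\pi$ then converge in total variation as well.

Split $J=J_0+J_1$, where $J_0=J_{1_{S_R}u_n,I_T}$. For a family $\eta$ of lines of $J_1$, let $F(\eta)$ be the value of $F$ on the momenta of those lines that cross the time $t_i$. We divide the expansion by $\zeta_{u_n}(2T+\tau)=\Xi_J(0)$ and use Lemma \ref{GS}. With $c=\exp(-\tau c_D-\frac12\sum_j\|f_j\|^2)\le1$, the result is
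\begin{align}
\la\psi_n|A_n^F\psi_n\ra=c\lim_{T\to\infty}\iint\frac{F(\eta)\,\Xi_{J_0}(p_0+q_\xi+q_\eta)}{\Xi_J(0)}\,\pi_{J_1}(d\eta)\,\pi_{\kappa_{n,T}}(d\xi).\label{Master}
\end{align}

\begin{flushleft}{\it Proof of Theorem \ref{Exist} (i) and (ii)}\end{flushleft}
For $F=1$, formula (\ref{Master}) reads
\begin{align}
\la\psi_n|A_n\psi_n\ra=c\int G_{u_n}(p_0+q_\xi)\,\pi_{\kappa_n}(d\xi).\label{Corr}
\end{align}
By Lemma \ref{GConv}, the right side converges as $n\to\infty$. Products and adjoints of Weyl words are multiples of Weyl words. So Proposition \ref{Local} (ii) shows that $\la x_n|y_n\ra$ converges for all $x,y\in\h$. Two cutoff sequences can be interlaced to form a third one, so the limits do not depend on the sequence. This proves (i).

The maps $[x_n]\mapsto[e^{-\beta h_n(P)}x_n]$ form a semigroup of self-adjoint contractions on $\h$. It is strongly continuous because every $(x_n)$ is tame. This proves (ii). $\Box$

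\subsection{A zero--one law}

For $x,y\in\h$ we define
\begin{align}
\eps_R(x,y)=\limsup_{n\to\infty}\sup_{F\in\mathscr M_R}\big|\la x_n|Fy_n\ra-\la\psi_n|F\psi_n\ra\la x_n|y_n\ra\big|.
\end{align}
Note that $F$ may depend on $n$, and may involve bosons at the scale of the cutoff.

\begin{Thm}\label{Key}
$\lim_{R\to\infty}\eps_R(x,y)=0$ for all $x,y\in\h$.
\end{Thm}
{\it Proof.} The function $\eps_R$ is a seminorm in each variable, and $\eps_R(x,y)\le2\|x\|\|y\|$. By Proposition \ref{Local} (ii), we may assume that $x$ and $y$ come from Weyl words. For large $R$, the number $\la x_n|Fy_n\ra$ then has the form $\la\psi_n|A_n^F\psi_n\ra$, up to a fixed phase. The history expansion also gives
\begin{align*}
\la\psi_n|F\psi_n\ra=\lim_{T\to\infty}\frac1{\Xi_J(0)}\int F(\eta)\,\Xi_{J_0}(q_\eta)\,\pi_{J_1}(d\eta).
\end{align*}
We apply Proposition \ref{Mix} with $p=p_0+q_\xi$ inside (\ref{Master}), and let $T\to\infty$. Using (\ref{Corr}), we obtain
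\begin{align*}
&\big|\la\psi_n|A_n^F\psi_n\ra-\la\psi_n|F\psi_n\ra\la\psi_n|A_n\psi_n\ra\big|\\
&\qquad\le5\int\big(G_{u_n}-G_{1_{S_R}u_n}\big)^{1/2}(p_0+q_\xi)\,|\pi_{\kappa_n}|(d\xi).
\end{align*}
The right side does not depend on $F$. By Lemma \ref{GConv},
\begin{align*}
\eps_R(x,y)\le5\int\big(G_u-G_{1_{S_R}u}\big)^{1/2}(p_0+q_\xi)\,|\pi_\kappa|(d\xi).
\end{align*}
The finite measure $|\pi_\kappa|$ does not depend on $R$. The integrand is at most $1$, and it tends to $0$ as $R\to\infty$ by Lemma \ref{GConv}. $\Box$

\begin{flushleft}{\it Proof of Theorem \ref{Exist} (iii)}\end{flushleft}
Define $\theta_u$ by (\ref{Theta}). By Lemma \ref{GConv}, $\theta_{u_n}\le\theta_u$ and $\theta_{u_n}\to\theta_u$ a.e. Since $\theta_{u_n}(\emptyset)=1$, we have $\la\Omega|\psi_n\ra^2=\|\theta_{u_n}\|^{-2}\to\|\theta_u\|^{-2}=Z$. The bound $G_{u,I}\ge w$ gives $\theta_u(\{k\})\ge u(k)/(\omega(k)+\Psi(k))$, which proves the criterion for $Z=0$.

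Suppose that $Z>0$. Then $\psi_n$ converges in norm. The local operators act irreducibly on $\Fock$, so $\h$ contains all constant sequences. Let $y\in\h$. Theorem \ref{Key} with $F=1-Q_R$ gives $\lim_R\limsup_n\|(1-Q_R)y_n\|=0$. Together with tightness, this shows that $\{y_n\}$ is precompact in $\Fock$. By (i), $\la\vphi|y_n\ra$ converges for every $\vphi\in\Fock$. Hence $y_n$ converges in norm. The resolvent convergence now follows from (ii).

Suppose that $Z=0$. By (\ref{Theta}), $\|Q_R\psi_n\|^2\le\la\Omega|\psi_n\ra^2\exp\|1_{S_R}u/\omega\|^2\to0$ for every $R$. So for $y\in\h$ and $R'\ge R$,
\begin{align*}
\limsup_n\|Q_Ry_n\|^2\le\limsup_n\|Q_{R'}y_n\|^2\le\eps_{R'}(y,y).
\end{align*}
Letting $R'\to\infty$, we get $Q_Ry_n\to0$ for every $R$. Hence $y_n\to0$ weakly. $\Box$

\subsection{Separation by the outer bosons}

The sequences $(x_n)$ and $(z_n)$ in the next proposition need not define elements of $\h$.

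\begin{Prop}\label{Sep}
Let $(x_n)$ and $(z_n)$ be bounded sequences in $\Fock_+$. Suppose that $\la z_n|e^{-\beta h_n(P)}x_n\ra\to0$ along a subsequence, for some $P$ and some $\beta>0$. Then for every $R$ there are indicator functions $F_n\in\mathscr M_R$ such that, along this subsequence,
\begin{align}
\big\la F_nz_n\,\big|\,|y_n|\big\ra\to0\quad\mbox{and}\quad\big\la(1-F_n)x_n\,\big|\,|y_n|\big\ra\to0\qquad\mbox{for all }y\in\h.
\end{align}
\end{Prop}

Put $S=S_R$. The space $\mathcal K_S$ has finite measure. So $\bar x_n=\int_{\mathcal K_S}x_{n,K}\,dK$ and $\bar z_n=\int_{\mathcal K_S}z_{n,K}\,dK$ are bounded sequences of nonnegative vectors in $\Fock(S^c)$. All limits in $n$ in this subsection are taken along the subsequence.

\begin{lemm}\label{Outer}
$\la\bar z_n|e^{-\beta h_n^>(0)}\bar x_n\ra\to0$.
\end{lemm}
{\it Proof.} Let $\delta_n=\la z_n|e^{-\beta h_n(P)}x_n\ra$. We expand $\delta_n$ into histories. We keep only those in which every initial boson in $S$ is absorbed, and every boson emitted in $S$ survives. The bosons outside $S$ are unrestricted. Summing over their histories gives the contraction $U_n[p]$, which is the time ordered product of Section \ref{Hist} formed with $h_n^>$. Thus
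\begin{align*}
\delta_n\ge\int_{\mathcal K_S^2}dK\,dK'\prod_{k\in K\cup K'}v_n(k)e^{-\beta\omega(k)}\int_{[0,\beta]^{K\cup K'}}\la z_{n,K'}|U_n[p_s]x_{n,K}\ra\,ds,
\end{align*}
where $p_s=P1_{[0,\beta)}-\sum_{k\in K}k1_{[0,s_k)}-\sum_{k\in K'}k1_{[s_k,\beta)}$. On $\mathcal K_S^2$ define
\begin{align*}
f_n=\la z_{n,K'}|e^{-\beta h_n^>(0)}x_{n,K}\ra,\qquad g_n=\|z_{n,K'}\|\|x_{n,K}\|.
\end{align*}
Then $0\le f_n\le g_n$, and $g_n$ is bounded in $L^2$. Since $\|U_n[-p_s]\|\le1$, Lemma \ref{CS} gives $\la z_{n,K'}|U_n[p_s]x_{n,K}\ra\ge w(p_s)^2f_n^2/g_n$, with $0/0=0$. Therefore
\begin{align*}
\int b_n\frac{f_n^2}{g_n}\le\delta_n,\qquad\mbox{where }b_n=\prod_{k\in K\cup K'}v_n(k)e^{-\beta\omega(k)}\int w(p_s)^2\,ds.
\end{align*}
For $\gamma>0$, the Schwarz inequality yields
\begin{align*}
\int f_n\le(\delta_n/\gamma)^{1/2}\|g_n\|_1^{1/2}+\|g_n\|_2\,\big|\{b_n<\gamma\}\big|^{1/2}.
\end{align*}
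Because $v>0$, the functions $b_n$ converge a.e. to a strictly positive function. We let $n\to\infty$ and then $\gamma\to0$, and obtain $\int f_n\to0$. This is the assertion. $\Box$

\begin{flushleft}{\it Proof of Proposition \ref{Sep}}\end{flushleft}
We use a device of Simon \cite{Simon}. Let $m_n=\min(\bar x_n,\bar z_n)$. The semigroup preserves positivity, so Lemma \ref{Outer} gives $\|e^{-\beta h_n^>(0)/2}m_n\|\to0$. Hence $1_{[0,M]}(h_n^>(0))m_n\to0$ for every $M$. It follows that $\la m_n|\chi_n\ra\to0$ for every tame sequence $(\chi_n)$.

Let $F_n$ be the indicator function of $\{\bar x_n>\bar z_n\}$. Then $F_n\bar z_n+(1-F_n)\bar x_n=m_n$. Let $y\in\h$ and $\gamma>0$. By Proposition \ref{Local} (i) and (\ref{Maps}), we can write $y_n=\sum_{i\le j}e_i\otimes y_n^i+y_n'$, where the $e_i$ are elementary, the $(y_n^i)$ are tame, and $\limsup_n\|y_n'\|\le\gamma$. Consequently
\begin{align*}
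\big\la F_nz_n+(1-F_n)x_n\,\big|\,|y_n|\big\ra\le\sum_{i\le j}\|e_i\|_\infty\big\la m_n\,\big|\,|y_n^i|\big\ra+(\|z_n\|+\|x_n\|)\|y_n'\|.
\end{align*}
The sum tends to $0$, because each $(|y_n^i|)$ is tame. Since $\gamma$ is arbitrary, the proof is complete. $\Box$

\subsection{Conclusion of the proof}

\begin{flushleft}{\it Proof of Theorem \ref{Main}}\end{flushleft}
Let $x\in\Cone$ with $\|x\|=1$, and put $x_n'=e^{-\beta h_n(P)}x_n\in\Fock_+$. Suppose that $[x_n']$ is not strictly positive. Then there are $y\in\h$, $\gamma>0$ and a subsequence along which the vectors $z_n=(|y_n|-M_nx_n')_+$ satisfy $\|z_n\|\ge\gamma$, for suitable $M_n\to\infty$. We work along this subsequence. Since $x_n'\le|y_n|/M_n$ on the support of $z_n$, we have
\begin{align*}
\la z_n|x_n'\ra\le\|y_n\|^2/M_n\to0,\qquad\big\la z_n\,\big|\,|y_n|\big\ra\ge\gamma^2.
\end{align*}

Fix $R$, and let $F_n$ be given by Proposition \ref{Sep}. Testing with $x$, we get $\la x_n|(1-F_n)x_n\ra\to0$. By the definition of $\eps_R$,
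\begin{align*}
\limsup_n\la\psi_n|(1-F_n)\psi_n\ra\le\eps_R(x,x),
\end{align*}
and therefore
\begin{align*}
\limsup_n\|(1-F_n)y_n\|^2\le\|y\|^2\eps_R(x,x)+\eps_R(y,y).
\end{align*}
Testing with $y$, we get $\la F_nz_n\,|\,|y_n|\ra\to0$. Since $\|z_n\|\le\|y_n\|$, we conclude that
\begin{align*}
\gamma^2\le\limsup_n\big\la z_n\,\big|\,(1-F_n)|y_n|\big\ra\le\|y\|\big(\|y\|^2\eps_R(x,x)+\eps_R(y,y)\big)^{1/2}.
\end{align*}
By Theorem \ref{Key}, the right side tends to $0$ as $R\to\infty$. This is a contradiction. $\Box$

\begin{flushleft}{\it Proof of Corollary \ref{Simple}}\end{flushleft}
The usual Perron--Frobenius argument \cite{Faris} requires a self-dual cone, so we argue directly. Let $E=\inf\mathrm{spec}\,\Hr(P)$ be an eigenvalue. Its eigenprojection is the strong limit of $e^{-\beta(\Hr(P)-E)}$ as $\beta\to\infty$, so it preserves $\Cone$. By Proposition \ref{Local} (iii), the positive eigenvectors are total in the eigenspace. They are strictly positive by Theorem \ref{Main}. It remains to show that any two of them, $x$ and $y$, are proportional.

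Since $\la x|y\ra>0$, we can rescale $y$ so that $g=x-y$ is orthogonal to $x$. Put $g_n=x_n-y_n$. Its positive and negative parts satisfy $g_n^+\le x_n$ and $g_n^-\le y_n$. Let $T_n=e^{-(h_n(P)-E)}$ and $m_n=\min(T_ng_n^+,T_ng_n^-)$. As $T_ng_n-g_n\to0$, we have
\begin{align*}
T_ng_n^+=(T_ng_n)_++m_n=g_n^++m_n+o(1).
\end{align*}
We take the inner product with $y_n$ and use $T_ny_n-y_n\to0$. This gives $\la y_n|m_n\ra\to0$, and hence
\begin{align*}
\la g_n^-|T_ng_n^+\ra\le\la y_n|m_n\ra+o(1)\to0.
\end{align*}
Now apply Proposition \ref{Sep} to $g_n^+$ and $g_n^-$. Since $g_n^+=F_ng_n+F_ng_n^-+(1-F_n)g_n^+$ and $\la x|g\ra=0$, we find
\begin{align*}
\limsup_n\|g_n^+\|^2\le\limsup_n\la x_n|g_n^+\ra=\limsup_n\la x_n|F_ng_n\ra\le\eps_R(x,g).
\end{align*}
Letting $R\to\infty$ shows that $-g\in\Cone$. But $g$ is orthogonal to the strictly positive vector $x$, so $g=0$.

If $D=\emptyset$, then $h_n(0)\psi_n=0$, and $[\psi_n]$ is a ground state of $\Hr(0)$. $\Box$

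\appendix

\section{Examples and a counterexample}\label{App}

\subsection{Models that can be renormalized in the Fock space}

\begin{Prop}\label{Known}
Suppose that each $v_n$ is supported in some $S_R$, and that $\inf_{S_R^c}\omega\to\infty$ as $R\to\infty$. Suppose also that, for some real constants $c_n$, the operators $T_n=e^{-(H_{v_n}(0)-c_n)}$ converge in norm to a nonzero limit. Then $Z>0$. Moreover, there is a constant $b$ such that $H_{v_n}(P)-c_n\to\Hr(P)-b$ in the strong resolvent sense for every $P$.
\end{Prop}
{\it Proof.} Write $T_n=e^{b_n}e^{-h_n(0)}$. By Jensen's inequality,
\begin{align*}
e^{-c_D}\le\la\psi_n|e^{-h_n(0)}\psi_n\ra\le\|e^{-h_n(0)}\|\le1.
\end{align*}
So $(b_n)$ is bounded, and $\la\psi_n|T_n\psi_n\ra\ge3\delta$ for some $\delta>0$. Choose $j$ such that $\|T_n-T_j\|\le\delta$ for $n\ge j$.

For large $R$, the function $v_j$ is supported in $S_R$. Then $h_j(0)$ commutes with $Q_R$. Since $h_j(P)\ge0$ for all $P$, we have $h_j(0)\ge\inf_{S_R^c}\omega$ on the range of $1-Q_R$. Thus $\|T_j(1-Q_R)\|\le\delta$ for large $R$, and then $\|T_j\|\|Q_R\psi_n\|^2\ge\delta$ for $n\ge j$. In the proof of Theorem \ref{Exist} (iii) we saw that $Q_R\psi_n\to0$ if $Z=0$. Hence $Z>0$.

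Now $\la\Omega|e^{-h_n(0)}\Omega\ra$ has a positive limit, and $\la\Omega|T_n\Omega\ra$ converges. So $b_n$ converges to some $b$, and Theorem \ref{Exist} (iii) gives the last claim. $\Box$
\medskip

For sharp ultraviolet cutoffs and the usual self-energy constants $c_n$, the operators $e^{-t(H_{v_n}(P)-c_n)}$ are known to converge in norm to the renormalized semigroup in two cases. These are the non-relativistic Nelson model with $d=3$ and $m\ge0$ \cite{MM}, and the relativistic one with $d=2$ and $m>0$ \cite{HM}; see also \cite[Section 2.2]{HH}. We take $D=\emptyset$ if $m>0$, and $D=\{|k|\le1\}$ if $m=0$. Then Proposition \ref{Known} applies, which justifies Remark 1.5 (i).

\subsection{Models that cannot}

\begin{Prop}\label{New}
Let $D=\emptyset$.
\begin{itemize}
\item[(i)] If $v/(1+\omega+\Psi)\notin L^2$, then $Z=0$, and there are no constants $c_n$ for which $e^{-(H_{v_n}(0)-c_n)}$ converges strongly to an injective operator on $\Fock$.
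\item[(ii)] If $\Psi(p)=p^2/2$ and $\int k^2v^2/(\omega+\omega^3)\,dk<\infty$, then $\Hr(P)\ne\Hr(0)$ for some $P$.
\end{itemize}
\end{Prop}
Both hypotheses hold for the massless non-relativistic Nelson model in $d=1$. They also hold in every dimension for $\Psi=p^2/2$, $\omega=(1+k^2)^2$ and $v=(1+k^2)^{2-d/4}$.
\medskip

\noindent{\it Proof.} (i) Theorem \ref{Exist} (iii) gives $Z=0$. Let $\vphi_n=e^{-(H_{v_n}(0)-c_n)}\Omega$. The history expansion and $G_J\ge w$ give
\begin{align*}
\vphi_n(\{k\})\ge\vphi_n(\emptyset)\,v_n(k)\int_0^1e^{-s(\omega(k)+\Psi(k))}ds\ge\frac{\vphi_n(\emptyset)\,v_n(k)}{1+\omega(k)+\Psi(k)}.
\end{align*}
If an injective limit existed, then $\vphi_n(\emptyset)$ would have a positive limit. Fatou's lemma would give $\|\vphi_n\|\to\infty$, a contradiction.

(ii) Here $X$ is a Brownian motion with $X_0=0$. For $J=J_{v_n,[-T,T]}$, let $\mathbb P_J$ be the probability measure whose density $\rho(X)$ with respect to Wiener measure is proportional to $\exp\int\cos X(q_\ell)\,J(d\ell)$. Let $\gamma(t)=(1-|t-1|)_+\,\mathsf e$ with a unit vector $\mathsf e$. Since $\cos(a+b)+\cos(a-b)\ge2\cos a-b^2$, we have $\rho(X+\gamma)\rho(X-\gamma)\ge e^{-C}\rho(X)^2$, where
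\begin{align*}
C=\int dk\,k^2v^2\int_0^\infty e^{-\omega r}\|\gamma(\cdot+r)-\gamma\|_2^2\,dr.
\end{align*}
This constant is finite, because $\|\gamma(\cdot+r)-\gamma\|_2^2\le3\min(r^2,1)$. The Cameron--Martin formula and the Schwarz inequality now give
\begin{align*}
\mathbb P_J(A+\gamma)\,\mathbb P_J(A-\gamma)\ge e^{-C-2}\,\mathbb P_J(A)^2
\end{align*}
for every event $A$. Taking $A=\{|X_1|<1/2\}$, we see that $\mathbb P_J(|X_1|\ge1/2)\ge c>0$ uniformly in $n$ and $T$.

By (\ref{Path}), the average of $1-G_J(P1_{[0,1)})$ over a standard Gaussian $P$ equals $\int(1-e^{-|X_1|^2/2})\,d\mathbb P_J$. This is at least $c(1-e^{-1/8})$. We let $T\to\infty$ and then $n\to\infty$. By (\ref{Corr}), the vector $\psi=[\psi_n]$ satisfies $\la\psi|e^{-\Hr(P)}\psi\ra=G_v(P1_{[0,1)})<1$ for some $P$, whereas $\Hr(0)\psi=0$. $\Box$

\subsection{The cutoffs must be dominated}

The definitions of $\psi_n$, $h_n(P)$, $\h$ and $\Cone$ make sense without the condition $v_n\le v$.

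\begin{Prop}\label{Counter}
There are $\Psi,\omega,v$ satisfying {\rm (A.1)} and {\rm (A.2)}, and even functions $v_n>0$ with $v_n,\,v_n/\omega\in L^2$, that have the following properties for $D=\emptyset$. We have $v_n\to v$ pointwise and in $L^2$. There are $[a_n],[b_n]\in\Cone$ with $\|a_n\|^2=\|b_n\|^2=1/2$ such that $\la a_n|e^{-\beta h_n(P)}b_n\ra\to0$ for all $P$ and all $\beta>0$.
\end{Prop}
{\it Proof.} Let $d=1$ and $\Psi(p)=1-e^{-p^2}$. Partition $\R$ into consecutive symmetric shells $I_n$ of measure $e^{3n}$, and let $\omega=1/n$ on $I_n$. Let $v>0$ be even with $v/\omega\in L^2$. For $0\le\lambda\le2$, let $v_{n,\lambda}$ equal $(\lambda/n)^{1/2}e^{-3n/2}$ on $I_n$ and $v$ elsewhere. Let $F_n$ be the projection onto the states with no boson in $I_n$. Then
\begin{align}
\big\|[F_n,H_{v_{n,\lambda}}(P)]\big\|\le\|1_{I_n}v_{n,\lambda}\|\le(2/n)^{1/2}.\label{Comm}
\end{align}

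{\it Step 1: choice of $\lambda$.} Put $f_n(\lambda)=\|F_n\psi_{v_{n,\lambda}}\|^2$. By (\ref{Theta}), $f_n(\lambda)\to1$ as $\lambda\to0$. The vector $\theta_{v_{n,\lambda}}$ is monotone in $\lambda$. Its one-sided limits at any $\lambda>0$ are ground states of $H_{v_{n,\lambda}}(0)$ with the value $1$ at $\emptyset$. They equal $\theta_{v_{n,\lambda}}$ by Corollary \ref{Simple}, applied to a constant cutoff sequence. So $f_n$ is continuous.

If $f_n(\lambda)\ge1/2$, we use the trial states $\psi_{v_{n,0}}$ and $F_n\psi_{v_{n,\lambda}}$ together with (\ref{Comm}), and obtain
\begin{align}
0\le E(v_{n,0})-E(v_{n,\lambda})\le2/\sqrt n.\label{EDiff}
\end{align}
On the other hand, $0\le\Psi\le1$ gives $E(v_{n,2})\le1-\|v_{n,2}/\sqrt\omega\|^2\le E(v_{n,0})-1$. Hence $f_n(2)<1/2$ for $n>4$. For such $n$ we choose $\lambda_n$ with $f_n(\lambda_n)=1/2$, and we set $v_n=v_{n,\lambda_n}$, $a_n=F_n\psi_n$ and $b_n=\psi_n-a_n$.

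{\it Step 2: $a_n$ and $b_n$ are not connected.} By (\ref{Comm}), $h_n(0)a_n\to0$ and $h_n(0)b_n\to0$. We use (\ref{Theta}) and integrate first over one boson in $I_n$. This gives
\begin{align*}
\|e^{-(P-\Pf)^2}b_n\|^2\le e^{\|v/\omega\|^2+2n}\cdot2ne^{-3n}\sqrt{\pi/2}\longrightarrow0.
\end{align*}
Hence $h_n(P)b_n\to0$ for every $P$. So $e^{-\beta h_n(P)}b_n-b_n\to0$, and $\la a_n|e^{-\beta h_n(P)}b_n\ra\to0$.

{\it Step 3: both sequences belong to $\h$.} By (\ref{EDiff}), $E(v_n)\to E(v)$. Also $v_n\to v$ in $L^2$. Thus $h_n(P)$ converges to $h(P)=H_v(P)-E(v)$ on the core of finite particle vectors, and hence in the strong resolvent sense.

The vectors $F_n\theta_{v_n}$ are multiples of $a_n$, and they lie between $\theta_{v_{n,0}}$ and the fixed square integrable function $\prod_{k\in K}v(k)/\omega(k)$. Each of their weak limit points lies in $\ker h(0)$ and has the value $1$ at $\emptyset$, so it equals $\theta_v$. Moreover $\theta_{v_{n,0}}\to\theta_v$ in norm. The differences $F_n\theta_{v_n}-\theta_{v_{n,0}}$ are thus nonnegative, dominated and weakly null, so they tend to $0$ in norm. Therefore $a_n\to a=\psi_v/\sqrt2$, and
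\begin{align*}
(1-e^{-h_n(P)})\psi_n\longrightarrow(1-e^{-h(P)})a.
\end{align*}
This limit is nonzero for $P\ne0$, because $(h(P)a)(\emptyset)=\Psi(P)a(\emptyset)>0$. So $\h$ contains a nonzero constant sequence. The local operators act irreducibly on $\Fock$, so $\h$ contains all constant sequences. In particular it contains $[a_n]$, and also $[b_n]=[\psi_n]-[a_n]$. $\Box$

\end{document}
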